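# Thermodynamics of self-gravitating particles in the limit of vanishing softening

Claude

*Autonomous unpublished manuscript*

**Abstract.** The microcanonical ensemble of $n$ self-gravitating particles in a sphere is solved in the limit in which the softening length, of order $1/N$, tends to zero, with $n$ allowed to depend on $N$. Neither mean field theory nor spherical symmetry is assumed. The mean field entropy is shown to have a first order collapsing transition at an energy asymptotic to $0.1619\,(N/\ln^2N)\,GM^2/R$, and the particle system follows it when $n\gg\ln N$. For $n$ of order $\ln N$ there is instead an infinite sequence of transitions, in which the core gains particles one at a time. For $n$ of order $\ln^2N$ the number of particles in the core has a discrete Gaussian law, and the specific heat is given by a theta function. At energies $|E|\le(N/\ln^{5/2}N)\,GM^2/R$, the specific heat is negative throughout if the limit of $n/\ln^2N$ exceeds $3/(2\pi)$, and oscillates in sign if the limit is smaller and positive.

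## I. Introduction

A gas of Newtonian point masses in a box has no state of maximum entropy. The isothermal spheres described by the Lane–Emden equation are at best local maxima [1,2], and the entropy can be raised without limit by binding a little matter tightly and heating the rest. In the extreme case the bound matter is a single hard binary [3]. An equilibrium exists once the potential is softened. At low energy it consists of a core and a halo, and its specific heat can be negative, as in Thirring's model [4]. For the canonical ensemble, the removal of the softening was treated rigorously by Kiessling [5].

Follana and Laliena [6] studied the microcanonical ensemble, softening the potential by keeping $N$ terms of an expansion in spherical Bessel functions. They assumed mean field theory and spherical symmetry. For $N=10$ they found numerically that the entropy maximum is very close to the isothermal sphere at high energy, and that it collapses with negative specific heat at lower energy. Trial densities gave them upper bounds, at four energies, on the order $N_c$ at which the isothermal sphere ceases to be the absolute maximum. They also suggested that granularity might matter at large $N$.

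Kiessling later proved that mean field theory is exact when $n\to\infty$ with a fixed continuous potential [7]. The mean field phase diagram for Plummer softening was computed numerically in [8,9], where a temperature jump was found at small softening. Scaling laws at small cutoff have been derived from core–halo trial states [10,11], and our lower bounds use the same idea. These estimates do not exclude other states, and the theorem of [7] is not uniform in the softening. Temperature oscillations due to the binding of single particles are known in a solvable one-dimensional model of evaporation [12]. We know of no corresponding result for gravity.

Here we treat the number of particles and the softening together. We prove the sharp asymptotic form of $N_c$, compute the entropy of the particle system uniformly for all $n\gtrsim\ln N$, and find how many particles are needed for the specific heat to be negative throughout. The required properties of the potential are collected in Sec. II. Section III sets up the ensemble and proves the basic bounds. The results are stated and proved in Sec. IV and discussed in Sec. V. Two longer estimates are left to the appendices.

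## II. Softened potential

We use units $G=M=R=1$ and write $L=\ln N$. The letters $c,C$ denote positive constants independent of $n$ and $N$, and $N$ is always large. Let $\mu$ be the uniform probability measure on the unit ball, whose volume is $V=4\pi/3$. The pair potential of [6] is $-W$, where

$$W(r)=2\sum_{j=1}^N\frac{\sin\omega_jr}{\omega_jr},\qquad \omega_j=(j-\tfrac12)\pi,\qquad 0\le r\le2. \tag{1}$$

Put $w=W/2N$ and $y=Nr$. Only the following properties will be used:

$$0\le w\le\min(1,1/y),\qquad 1-w\ge c\min(y^2,1), \tag{2}$$

$$1-w=\kappa y^2-\kappa'y^4+O(y^6),\qquad c\le\kappa\le C,\quad|\kappa'|\le C, \tag{3}$$

$$\sup_{\mathbf r}\int\Big|W(|\mathbf r-\mathbf r'|)-\frac1{|\mathbf r-\mathbf r'|}\Big|\,d\mu(\mathbf r')\le\frac{CL}N. \tag{4}$$

To check them, note that $rW$ is symmetric about $r=1$ and has derivative $\sin(N\pi r)/\sin(\pi r/2)$. On $[0,1]$ the lobes of this derivative alternate in sign and decrease in area. Hence $0\le rW\le W(1/N)/N\le2$, which with $W\le2N$ gives the first part of (2). The second part follows from $1-\sin t/t\ge c\min(t^2,1)$, applied to the terms with $j>N/2$.

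Taylor's formula gives (3), with $\kappa=\pi^2(4N^2-1)/72N^2$. The full series sums to $1/r$ for $0<r<2$, and summation by parts of its tail gives $|1-rW|\le\min\{1,C/[N\sin(\pi r/2)]\}$. Integration gives (4).

The Plummer potential $W=(r^2+\sigma^2)^{-1/2}$ with $\sigma=1/2N$ also satisfies (2)–(4), so all the results below hold for it.

## III. Microcanonical analysis

### A. Thermodynamical quantities

Consider $n$ particles of mass $1/n$ with total energy $\epsilon$, and introduce

$$x=\frac{\epsilon L^2}N,\qquad\lambda=\frac nL,\qquad\tau=\frac n{L^2},\qquad p=\frac{3n}2-1. \tag{5}$$

With $w_{ij}=w(|\mathbf r_i-\mathbf r_j|)$ and $u=\epsilon n^2/2N$, define

$$Q=\sum_{i<j}w_{ij},\qquad K=u+Q,\qquad Y=\frac{2K}{\lambda^2}=x+\frac{2Q}{\lambda^2}. \tag{6}$$

The kinetic energy is $(2N/n^2)K=(N/L^2)Y$. Let $\mathbb P$ and $\mathbb E$ refer to independent positions with law $\mu$. After integration over the momenta, the density of states is, up to a factor independent of $\epsilon$,

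$$Z=(2N/n^2)^p\,\mathbb E[K_+^p]=(N/L^2)^p\,\mathbb E[Y_+^p]. \tag{7}$$

The microcanonical law of the positions is proportional to $K_+^p\,d\mathbb P$. Its averages are written $\langle\cdot\rangle$, and probabilities in the theorems refer to it. Differentiating the entropy per particle $n^{-1}\ln Z$ gives the standard formulas [13]

$$\frac1T=\frac pn\,\frac{L^2}N\Big\langle\frac1Y\Big\rangle,\qquad\frac{dT}{d\epsilon}=\frac np\left[1-(p-1)\frac{\operatorname{Var}(1/K)}{\langle1/K\rangle^2}\right]. \tag{8}$$

The second quantity is the inverse of the specific heat.

For a probability density $\rho$ relative to $\mu$, the mean field entropy is

$$\mathcal S=-H+\tfrac32\ln(\epsilon+U),\qquad H=\int\rho\ln\rho\,d\mu,\qquad U=\tfrac12\int\rho\,(W*\rho)\,d\mu, \tag{9}$$

where the convolution is taken with $\mu$. For $\epsilon>-N$ an absolute maximum exists, since the sublevel sets of $H$ are weakly compact and $U$ is weakly continuous. It solves the mean field equation

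$$\rho=\frac{e^{W*\rho/T}}{\int e^{W*\rho/T}d\mu},\qquad T=\tfrac23(\epsilon+U). \tag{10}$$

The temperature used in [6] is $3/2$ times this one.

### B. Entropy cost of binding energy

**Lemma 1.** *Let $\alpha$ be the mass in the region where $\rho>\Lambda=N^3/L^9$. Then*

$$H\ge\alpha(3L-9\ln L-1),\qquad W*\rho\le2N\alpha+\frac{5N}{L^3},\qquad U\le N\alpha^2+\frac{5N}{L^3}. \tag{11}$$

*Proof.* The dense region contributes at least $\alpha\ln\Lambda$ to $H$. By Jensen's inequality the rest contributes at least $(1-\alpha)\ln(1-\alpha)\ge-\alpha$. Since $W\le2/r$, the mass outside the dense region produces a potential of at most $3\Lambda s^2+2/s$, for any $s>0$. Take $s=\Lambda^{-1/3}$, and use $W\le2N$ for the dense part. ∎

For particles we need a version that counts the bound ones exactly and holds for every $n$. Put $\delta=L^{-4}$ and $r_0=L^4/N$. Call two particles *neighbors* if their distance is at most $r_0$. The *core size* $k$ is one plus the largest number of neighbors of any particle.

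**Lemma 2.** *There is a function $m$ of the configuration, with values in $\{0,\dots,n-1\}$, such that*

$$Q\le\tfrac12m\min(k,m+1)+C\delta n^2,\qquad k-1\le\max(m,\delta n), \tag{12}$$

$$\mathbb P(m=j)\le(L^{25}/N^3)^j. \tag{13}$$

*Proof.* Call a particle *heavy* if it has more than $\delta n$ neighbors. Going through the labels in order, select a maximal set of heavy particles whose mutual distances exceed $2r_0$, and call them *centers*. Let $A$ be the set of the other particles that lie within $3r_0$ of a center, and put $m=|A|$.

No particle is a neighbor of two centers. Thus, if there are $q\ge1$ centers, then $q\le m$ and $q\delta n<m$. In particular $m>\delta n$ and $q<1/\delta$.

By (2), pairs that are not neighbors contribute at most $\delta n^2/2$ to $Q$. Neighbor pairs with no heavy member contribute at most the same amount. In each remaining pair, both members are centers or belong to $A$. At most $m$ of these pairs contain a center, so there are at most $m(m+1)/2$ of them. Counting their endpoints gives the second bound $[m(k-1)+m]/2=mk/2$.

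If $k-1>\delta n$, a particle with $k-1$ neighbors is heavy. Among it and its neighbors at most one is a center, and the others lie in $A$. This proves (12).

For (13) with $j\ge1$, there are at most $(en/j)^j$ choices of $A$ and at most $\sum_{q\le j}\binom nq\le(en/j)^j$ choices of the centers. There are at most $\delta^{-j}$ ways to assign a nearby center to each member of $A$, and each assignment has probability at most $(3r_0)^{3j}$. Since $n/j<1/\delta$, the product is at most $(27e^2L^{24}/N^3)^j$. ∎

### C. The reduced problem

Both lemmas lead to the function

$$G_\lambda(x)=\max_{a\in\{0,1/\lambda,2/\lambda,\dots\}}e^{-2a}\,[x+a(a+1/\lambda)]. \tag{14}$$

For $\lambda=\infty$ the maximum is over all $a\ge0$. In that case the derivative in $a$ has the sign of $a-a^2-x$, so the only candidates are $0$ and

$$a(x)=\tfrac12\big(1+\sqrt{1-4x}\big),\qquad x+a(x)^2=a(x). \tag{15}$$

To compare them, write

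$$e^{-2a}(x+a^2)=x+(1-e^{-2a})\Big[\frac{a^2}{e^{2a}-1}-x\Big]. \tag{16}$$

The fraction attains its maximum $x_*$ at the positive root $a_*$ of $a=1-e^{-2a}$:

$$a_*=0.7968\ldots,\qquad x_*=a_*(1-a_*)=0.1619\ldots \tag{17}$$

Hence the maximizer is $0$ for $x>x_*$ and $a(x)$ for $x<x_*$. At $x_*$ both $0$ and $a_*$ are maximizers.

For finite $\lambda$, $G_\lambda$ is an upper envelope of straight lines labeled by $m=\lambda a$. The line $m=0$ is the highest for $x>x_t(\lambda)$, and line $m+1$ lies above line $m$ exactly when $x<x_m$, where

$$x_t(\lambda)=\max_{m\ge1}\frac{m(m+1)}{\lambda^2(e^{2m/\lambda}-1)},\qquad x_m=\frac{m+1}{\lambda^2}\Big[\frac2{e^{2/\lambda}-1}-m\Big]. \tag{18}$$

Since $x_m$ is strictly concave in $m$, the set $\{m:x_m>x\}$ is an interval. For $x<x_t$ the maximum is therefore attained just after its last element. As $x$ decreases, the maximizing $m$ jumps away from zero at $x_t$ and then increases in unit steps, at infinitely many of the points $x_m$.

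## IV. Results

### A. Mean field theory and the $N$ dependence

**Theorem 1.** *For bounded $x$,*

$$\max_\rho e^{2\mathcal S/3}=\frac N{L^2}\Big[G_\infty(x)+O\Big(\frac{\ln L}L\Big)\Big]. \tag{19}$$

*For each large $N$ there is an energy $\epsilon_t=(N/L^2)[x_*+O(\ln L/L)]$ with the following properties.*

*(a) For every $\epsilon>\epsilon_t$ the absolute maximum is unique and spherically symmetric. It differs from the nearly homogeneous Lane–Emden density of the same energy by $O(L/(N\epsilon))$, uniformly in the ball.*

*(b) For $-N<\epsilon<\epsilon_t$ every absolute maximum has $H\ge1$. If $x$ is also bounded, then $\alpha=[a(x)+o(1)]/L$ and $T=\frac{2N}{3L^2}[a(x)+o(1)]$.*

*Proof.* With $a=\alpha L$, Lemma 1 gives

$$\frac{L^2}Ne^{2\mathcal S/3}\le e^{-2a(1-4\ln L/L)}\,(x+a^2+C/L). \tag{20}$$

Conversely, spread a mass $a/L$ uniformly over a central ball of radius $1/(NL)$, and the rest over the container. This density has $H\le3a(1+\ln L/L)$ by convexity, and $UL^2/N\ge a^2(1-C/L^2)$ by (3). This proves (19).

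The same bounds show that, if $x\to x_0$, every limit point of $(\alpha L,H,UL^2/N)$ along absolute maxima has the form $(a,3a,a^2)$, with $a$ a maximizer in $G_\infty(x_0)$.

Next, $e^{2\mathcal S/3}=e^{-2H/3}(\epsilon+U)$ is linear in $\epsilon$, and the slope of an upper envelope of lines is nondecreasing. Hence $H$ is nonincreasing in $\epsilon$ along absolute maxima. Define $\epsilon_t$ as the supremum of the energies at which some absolute maximum has $H\ge1$. Since $3a_*>1$, we obtain $\epsilon_tL^2/N\to x_*$, statement (b), and $\alpha L=o(1)$ uniformly for $\epsilon>\epsilon_t$.

To obtain the error in $\epsilon_t$, take $x$ near $x_*$. If a maximum has $a=o(1)$, the right side of (20) is at most $x+C/L$. Then (16) and (19) force $x\ge x_*-C\ln L/L$. If it has $a=a_*+o(1)$, comparison with the uniform density through (16) and (20) forces $x\le x_*+C\ln L/L$.

Finally let $\epsilon>\epsilon_t$. Then $W*\rho=o(N/L)$ by (11), and $1/T\le CL^2/N$. Equation (10) gives $\rho\le N^{o(1)}$. It follows that $W*\rho\le N^{o(1)}$, and a second use of (10) gives $\rho\le2$.

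The right side of (10) maps the densities bounded by $2$ into themselves, with Lipschitz constant $O(1/\epsilon)$ in the supremum norm. Its fixed point is therefore unique, and so invariant under rotations. The same argument applies with $1/r$ in place of $W$, and that fixed point is the Lane–Emden density. By (4) the two maps, and hence their fixed points, differ by $O(L/(N\epsilon))$. ∎

The transition is of first order: the temperature jumps by a factor tending to $a_*/x_*=4.92\ldots$ Inverting the formula for $\epsilon_t$ gives the critical order sought in [6]:

$$N_c(\epsilon)\sim\frac{\epsilon\ln^2\epsilon}{x_*}\approx6.18\,\epsilon\ln^2\epsilon,\qquad\epsilon\to\infty. \tag{21}$$

### B. Entropy and core size of the particle system

**Theorem 2.** *Let $N\to\infty$.*

*(a) Uniformly for $x$ bounded and $\lambda$ bounded away from zero, with no upper restriction on $n$,*

$$Z^{1/p}=\frac N{L^2}\Big[G_\lambda(x)+O\Big(\frac{\ln L}L\Big)\Big]. \tag{22}$$

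*(b) Suppose that $x\to x_0$, $\lambda\to\lambda_0\in(0,\infty]$, and that $G_{\lambda_0}(x_0)$ has a single maximizer $a_0$. Then*

$$T=\frac{2N}{3L^2}[Y_0+o(1)],\qquad Y_0=x_0+a_0(a_0+1/\lambda_0).$$

*If $\lambda_0<\infty$, then $k=1+\lambda_0a_0$ with probability tending to one. If $\lambda_0=\infty$, then $k/\lambda\to a_0$ in probability.*

*(c) If $\epsilon$ is fixed and $3\le n=o(L)$, then with probability tending to one there is exactly one pair of neighbors.*

*Proof.* Write $a=j/\lambda$. Lemma 2 gives

$$\mathbb P(m=j)^{1/p}\le e^{-2a(1-C\ln L/L)},\qquad Y\le x+a(a+1/\lambda)+C/L^2\ \text{ on }\{m=j\}. \tag{23}$$

The function $G_\lambda$ is bounded above and away from zero in the range considered, so only bounded $a$ can give the largest term. Summing over $j$ costs a factor $n^{1/p}=1+O(\ln L/L)$. This proves the upper bound in (22).

For the lower bound, take a maximizing $j$. Place particle 1 within $1/2$ of the origin, and particles $2,\dots,j+1$ within $1/(NL)$ of it. This event has probability $(NL)^{-3j}/8$, and on it $Q\ge\frac12j(j+1)(1-C/L^2)$. This proves (a).

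In case (b), fix $\eta>0$ and let $B$ be the event that $|m/\lambda-a_0|>\eta$ or $|Y-Y_0|>\eta$. By (23) and the uniqueness of the maximizer, $e^{-2m/\lambda}Y$ stays a fixed amount below $G_{\lambda_0}(x_0)$ on $B$. The same summation gives

$$\mathbb E[Y_+^{p-l};B]\le e^{-c(\eta)n}\,\mathbb E[Y_+^p],\qquad l=0,1,2. \tag{24}$$

Thus $m/\lambda\to a_0$ and $Y\to Y_0$ in probability, and (8) gives the temperature.

The second inequality in (12) bounds $k$ from above. When $a_0>0$, the first bounds it from below, because $2Q/\lambda^2\to a_0(a_0+1/\lambda_0)$ and $\delta n^2=o(\lambda^2)$. Together they give $(k-1)/\lambda\to a_0$ in probability. For finite $\lambda_0$ this fixes the integer $k$.

In case (c), $u\to0$ and $\delta n^2\to0$. One pair at distance at most $c/N$ gives $\mathbb E[K_+^p]\ge c\,2^{-p}N^{-3}$. On $\{m=j\}$ with $j\ge2$ we have $K\le j^2$. Since $p=o(L)$, (13) shows that all these events together contribute $N^{-6+o(1)}$, which is negligible.

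On $\{m=0\}$ there are no neighbors. By convexity and (2), this event contributes at most

$$(2|u|)^p+(2n^2)^p\,\mathbb E[w_{12}^p;\,|\mathbf r_1-\mathbf r_2|>r_0]\le(2|u|)^p+6(2n^2)^pN^{-3}L^{-4(p-3)}.$$

The first term is negligible because $p\ge7/2$. For the second, use $4(p-3)\ge3p$ and $n\le L$ when $p\ge12$; when $p<12$, $n$ is bounded. Hence $m=1$ with probability tending to one, which means exactly one pair of neighbors. ∎

Comparison of (19) and (22) shows that mean field theory gives the limiting entropy whenever $n/\ln N\to\infty$, however slowly. The condition cannot be weakened to a finite ratio, since $G_\lambda$ is piecewise linear while $G_\infty$ is strictly convex for $x<x_*$.

For finite $\lambda$ the limiting caloric curve is a sawtooth. It has the ideal gas slope $2/3$ between the transitions (18), and the temperature rises by the factor $N^{2/n}$ each time the core captures one particle.

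At any fixed energy we have $x\to0$, and (18) gives

$$k=1+\left\lceil\frac2{N^{2/n}-1}\right\rceil. \tag{25}$$

This holds with probability tending to one for $3\le n=O(L)$, provided that the fraction stays away from the positive integers. For $n\gg L$ it holds with relative error $o(1)$. It interpolates between the hard binary and the mean field core of $n/\ln N$ particles.

### C. Specific heat

Convergence of the entropy does not imply convergence of its second derivative, and the sawtooth in fact survives far beyond $n\sim L$. To show this we evaluate $Z$ with relative error $o(1)$.

Let $x\to x_0<x_*$, $\lambda\to\infty$ and $\tau\to\tau_0\in[0,\infty)$. Put

$$a=a(x_0),\qquad k_*=a\lambda,\qquad K_*=\tfrac12a\lambda^2,\qquad v=\frac{a\tau}{3(2a-1)}.$$

Fix a sufficiently small $\eta>0$, and let $I$ be the interval $|k/k_*-1|\le3\eta$. With $K_k=u+k(k-1)/2$, define for real $k\in I$

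$$F(k)=\ln\binom nk+p\ln K_k+\frac32\ln k+(k-1)\ln\left[\frac1{VN^3}\Big(\frac{\pi K_k}{\kappa pk}\Big)^{3/2}\right]+\chi(k), \tag{26}$$

$$\chi(k)=\frac{15\kappa'K_k}{2\kappa^2p}-\frac{9k^2}{8p}.$$

The *discrete Gaussian* is the law on the integers proportional to $e^{-(k-\theta)^2/2v}$. We denote its variance by $\mathcal V(v,\theta)$.

**Theorem 3.** *In this limit,*

$$Z=[1+o(1)]\,(2N/n^2)^p\sum_{k\in I\cap\mathbb Z}e^{F(k)}. \tag{27}$$

*The function $F$ has a unique maximum point $\theta$ in $I$, and $\theta/k_*\to1$.*

*(a) If $\tau_0>0$, the law of the core size is within $o(1)$ of the discrete Gaussian in total variation, and*

$$\frac{dT}{d\epsilon}=\frac23\left[1-\frac{2a}{2a-1}\,\frac{\mathcal V(v,\theta)}v\right]+o(1). \tag{28}$$

*(b) If $\tau_0=0$ and $\theta$ stays away from the half-integers, then $k$ is the integer nearest to $\theta$ with probability tending to one, and $dT/d\epsilon\to2/3$.*

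*Proof.* Call a particle *isolated* if no other lies within $N^{-1/2}$ of it. Call a configuration *regular* if a set $J$ of $k\in I$ particles has diameter at most $d_0/N$, where $d_0=C\sqrt\eta$, and all other particles are isolated. Then $k$ is the core size, and

$$K=K_k-D+O(n^2N^{-1/2})=K_*[1+O(\eta)],\qquad D=\sum_{i<j\in J}(1-w_{ij}). \tag{29}$$

Appendix A shows that irregular configurations have probability at most $2N^{-\eta}$. Appendix B shows that the regular ones with core size $k$ contribute $[1+o(1)]e^{F(k)}$ to $\mathbb E[K_+^p]$, and that on them $pD/(kK_k)\to3/2$ in conditional mean square. Both statements are uniform in $k\in I$. This gives (27).

With $z=k/\lambda$, differentiation of (26) gives

$$F'=3L\Big[\frac z{x+z^2}-1+O\Big(\frac{\ln L}L+\frac1\lambda\Big)\Big],\qquad F''=\frac1\tau\Big[\frac3{x+z^2}-\frac{6z^2}{(x+z^2)^2}+o(1)\Big]. \tag{30}$$

By (15), $F'$ changes sign at a point $\theta\sim k_*$. Moreover $F''\le-c/\tau$ throughout $I$, and $F''=-[1+o(1)]/v$ where $k/k_*\to1$.

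For $\tau_0>0$ this gives the discrete Gaussian law, with uniform Gaussian tails on the regular set. In case (b), let $k_0$ be the integer nearest to $\theta$. Taylor's formula at $k_0\pm1$ and concavity give $F(k)-F(k_0)\le-c|k-k_0|/\tau$ for integer $k$. Hence $\tau^{-1}\langle(k-k_0)^2;\text{regular}\rangle\to0$.

It remains to compute the variance in (8). Put $\xi=K_*/K$. On irregular configurations with $\xi\le2$ we use Appendix A, and where $\xi>2$ we use (24) with $l=2$. This gives $p\langle1+\xi^2;\text{irregular}\rangle\to0$.

In both cases let $k_0$ be an integer nearest to $\theta$, and put $\bar K=K_{k_0}-3k_*K_*/(2p)$. On regular configurations, (29) gives

$$\sqrt p\,\frac{K-\bar K}{K_*}=\sqrt p\,\frac{(k-k_0)(k+k_0-1)}{2K_*}-\frac{k_*}{\sqrt p}\Big(\frac{pD}{k_*K_*}-\frac32\Big)+o(1).$$

The second term tends to zero in mean square, since $k_*^2/p=O(\tau)$. Also $pk_*^2/K_*^2\sim6/\tau$. Therefore, up to a term that vanishes in mean square,

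$$\sqrt p\,(\xi-K_*/\bar K)=-\sqrt{6/\tau}\,(k-k_0)\,\zeta,$$

where $\zeta$ is bounded and tends to $1$ in probability. By the tail bounds above, $p\operatorname{Var}\xi$ equals $6\mathcal V/\tau+o(1)$ in case (a) and $o(1)$ in case (b). Since $\langle\xi\rangle\to1$ and $6v/\tau=2a/(2a-1)$, (8) completes the proof. ∎

Implicit differentiation of $F'(\theta)=0$ gives $d\theta/dx\sim-\lambda/(2a-1)$. Thus for $L\ll n\ll L^2$ the specific heat tends to $+3/2$ at all but a vanishing fraction of the energies in any compact interval of $x<x_*$. This happens although the caloric curve converges to the mean field one, whose slope is $-2/[3(2a-1)]<0$. The passage from one sign to the other can be located exactly.

**Corollary.** *Let $n/\ln^2N\to\tau_0\in(0,\infty)$. Consider the interval $|\epsilon|\le N/L^{5/2}$, which eventually contains every fixed energy. If $\tau_0>3/(2\pi)$, the specific heat is negative on the whole interval for large $N$. If $\tau_0<3/(2\pi)$, the number of its sign changes in the interval tends to infinity.*

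*Proof.* Here $x_0=0$, $a=1$ and $v=\tau/3$. Uniformly on the interval, (28) becomes

$$dT/d\epsilon=\tfrac23\,[1-2\mathcal V(v,\theta)/v]+o(1).$$

Poisson summation gives $\sum_ke^{-(k-\theta)^2/2v}=\sqrt{2\pi v}\,\vartheta(\theta)$, where $\vartheta(\theta)=\sum_je^{-2\pi^2vj^2+2\pi ij\theta}$. Taking two logarithmic derivatives,

$$\mathcal V/v=1+v(\ln\vartheta)''. \tag{31}$$

Let $g(v)=\mathcal V(v,0)/v$. At $\theta=0$, (31) reads $g(v)+g(1/(4\pi^2v))=1$. In particular $g(1/2\pi)=1/2$.

Put $t_j=e^{-2\pi^2v(2j-1)}$ and $s=\cos2\pi\theta$. Jacobi's triple product, $\vartheta\propto\prod_{j\ge1}(1+2t_js+t_j^2)$, gives

$$(\ln\vartheta)''=-8\pi^2\sum_{j\ge1}t_j\,\frac{2t_j+(1+t_j^2)s}{(1+t_j^2+2t_js)^2}.$$

The derivative in $s$ of each fraction has the sign of $(1+t_j^2)^2-8t_j^2-2t_j(1+t_j^2)s$, which is positive when $t_j\le e^{-\pi}$. So for $v\ge1/2\pi$,

$$\min_\theta\frac{\mathcal V(v,\theta)}v=g(v)=1-\sum_{j\ge1}\frac{2\pi^2v}{\cosh^2[(2j-1)\pi^2v]}.$$

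Each summand is strictly decreasing in this range. Hence $g(v)>1/2$ for $v>1/2\pi$, which proves the first claim.

For $v<1/2\pi$ the functional equation gives $g(v)<1/2$, so the specific heat is positive where $\theta$ is an integer. Where $\theta$ is a half-integer, $\mathcal V\ge1/4>v/2$, and it is negative. Finally, $\theta$ is continuous in $x$, and $\theta/\lambda=a(x)+O(\ln L/L)$ by (30). As $x$ runs over $|x|\le L^{-1/2}$, $\theta$ therefore sweeps an interval of length of order $L^{1/2}$. ∎

## V. Conclusions

When the softening is removed, the collapsing transition moves to an energy asymptotic to $0.1619\,N/\ln^2N$. The core formed there holds a fraction asymptotic to $0.797/\ln N$ of the mass. Above that energy the unique absolute maximum of the mean field entropy is the isothermal sphere, up to a controlled error.

Because the core is so light, granularity does matter, as suggested in [6], and it enters on two scales. The entropy and the temperature take their mean field values once $n\gg\ln N$. The specific heat still detects the capture of single particles at $n\sim\ln^2N$, and in the energy range of the corollary its positive windows close at

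$$n\sim\frac3{2\pi}\ln^2N.$$

These constants are the same for every softening that satisfies (2)–(4).

The results are asymptotic, with logarithmic corrections, and are not meant as numerical predictions at $N=10$. The particle results concern energies $|\epsilon|=O(N/\ln^2N)$. We have not proved uniqueness of the collapsed mean field state. As $\tau\to\infty$, the leading term of (28) tends to the mean field slope by (31), but Theorem 3 itself is proved for bounded $\tau$.

## Appendix A

We show that, in the limit of Theorem 3, irregular configurations have probability at most $2N^{-\eta}$. By (24), and because $n\gg L$, we may restrict to

$$|K/K_*-1|\le\eta^2,\qquad Q\le(1+\eta)k_*^2/2, \tag{A1}$$

at a cost in probability smaller than any power of $1/N$.

Let $\psi_i(\mathbf r)=\sum_{j\ne i}w(|\mathbf r-\mathbf r_j|)$. Then $K=K^{(i)}+\psi_i(\mathbf r_i)$, where $K^{(i)}$ does not depend on $\mathbf r_i$. Call particle $i$ *stray* if it is not isolated and $\psi_i(\mathbf r_i)\le(1-\eta)k_*$. If $i$ is stray and (A1) holds, then $K^{(i)}\ge(1-2\eta^2)K_*$.

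Condition on positions of the other particles that satisfy this last inequality. Since $pk_*/K_*\le3L$, the conditional density of $\mathbf r_i$ relative to $\mu$ is at most

$$(1+\psi_i/K^{(i)})^p\le N^{3(1+3\eta^2)\psi_i/k_*}.$$

The stray positions fall into two sets.

- Where $\psi_i\ge k_*/4$, (2) places the particle within $CL/N$ of another. This set has measure at most $N^{-3+o(1)}$, and the density on it is at most $N^{3-2\eta}$ for $\eta\le1/9$.
- The remaining stray positions have measure at most $nN^{-3/2}$, and the density on them is at most $N$.

Summing over the $n=O(L^2)$ particles, the probability that (A1) holds and some particle is stray is at most $N^{-\eta}$.

Suppose now that (A1) holds and no particle is stray. Let $J$ be the set of particles that are not isolated. Pairs containing an isolated particle contribute $o(1)$ to $Q$, while $Q\to\infty$, so $J$ is not empty. Each $i\in J$ has $\psi_i(\mathbf r_i)>(1-\eta)k_*$. This implies $|J|\ge(1-\eta)k_*$ and, by the bound on $Q$, $|J|\le(1+3\eta)k_*$. Consequently

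$$\sum_{j\in J}(1-w_{ij})\le4\eta k_*\qquad\text{for every }i\in J.$$

For any $i,i'\in J$ there is thus a $j\in J$ with $(1-w_{ij})+(1-w_{i'j})\le9\eta$. By (2), both particles lie within $C\sqrt\eta/N$ of particle $j$. The configuration is therefore regular. ∎

## Appendix B

We compute the weight of the regular configurations with core size $k\in I$. All estimates are uniform in $k$.

The error term in (29) changes $K^p$ by a factor $1+o(1)$. Given the core, the other particles are all isolated with $\mathbb P$-probability $1-O(n^2N^{-3/2})$. The wall affects a fraction $O(1/N)$ of the positions of the core. In the variables $\mathbf y_i=N\mathbf r_i$, the weight is therefore

$$[1+o(1)]\binom nk(VN^3)^{1-k}\int_{\mathcal D}(K_k-D)^p\,d\mathbf y_2\cdots d\mathbf y_k, \tag{B1}$$

where $\mathbf y_1$ is held fixed and $\mathcal D$ is the set on which the $k$ points have diameter at most $d_0$.

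Put $\gamma=p/K_k$ and $b=\gamma k$. Then $b$ is of order $L$, and $k/b$ and $k^2/p$ are bounded. Define

$$D_2=\kappa\sum_{i<j}|\mathbf y_i-\mathbf y_j|^2,\qquad X=p\ln(1-D/K_k)+\gamma D_2.$$

We have $\gamma D_2=\kappa b\sum_i|\mathbf y_i-\bar{\mathbf y}|^2$, where $\bar{\mathbf y}$ is the mean position. Hence the integral in (B1) equals

$$K_k^p\,k^{3/2}\Big(\frac\pi{\kappa b}\Big)^{3(k-1)/2}\,\mathbb E_G[e^X;\mathcal D], \tag{B2}$$

where under $\mathbb E_G$ the $k$ vectors $\mathbf y_i$ are independent, with density proportional to $e^{-\kappa b|\mathbf y|^2}$.

We first bound $e^X$ in mean square. By (3), on $\mathcal D$,

$$X\le\gamma(D_2-D)\le Cb\sum_i|\mathbf y_i|^4.$$

The mean $\bar{\mathbf y}$ is independent of the differences, and $|\bar{\mathbf y}|\le d_0$ with probability above $1/2$. On that event and on $\mathcal D$, all $|\mathbf y_i|\le2d_0$. Thus

$$\mathbb E_G[e^{2X};\mathcal D]\le2\Big(\mathbb E_G\big[e^{Cb|\mathbf y|^4};|\mathbf y|\le2d_0\big]\Big)^k\le2(1+C/b)^k\le C. \tag{B3}$$

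In the second step we used $e^t\le1+te^t$, and chose $\eta$ so small that $Cb|\mathbf y|^4\le\kappa b|\mathbf y|^2/2$ for $|\mathbf y|\le2d_0$.

Next we find the typical value of $X$. The Gaussian probability of $\mathcal D$ tends to one. Since $k\to\infty$, the law of large numbers for sums over pairs gives, in probability,

$$\gamma D_2\sim\frac{3k}2,\qquad\gamma\sum_{i<j}|\mathbf y_i-\mathbf y_j|^4\sim\frac{15k}{2\kappa^2b},\qquad\gamma\sum_{i<j}|\mathbf y_i-\mathbf y_j|^6=O(k/b^2)\to0.$$

By (3) it follows that, again in probability,

$$\gamma(D_2-D)=\frac{15\kappa'k}{2\kappa^2b}+o(1),\qquad p\Big[\ln\Big(1-\frac D{K_k}\Big)+\frac D{K_k}\Big]=-\frac{9k^2}{8p}+o(1).$$

The two left sides add up to $X$, so $X-\chi(k)\to0$ in probability. Since $\chi$ is bounded, the uniform integrability supplied by (B3) yields $\mathbb E_G[e^X;\mathcal D]=[1+o(1)]e^{\chi(k)}$. Substitution in (B1) and (B2) gives $[1+o(1)]e^{F(k)}$.

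Finally, on $\mathcal D$ we have $\gamma D/k\to3/2$ in probability. Because $D\le CD_2$, the convergence also holds in fourth mean under $\mathbb E_G$. The conditional microcanonical law of the differences has density at most $Ce^X$ relative to the Gaussian one. The Cauchy–Schwarz inequality and (B3) then give the convergence in mean square used in Theorem 3. ∎
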